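# How indestructible can an unfoldable cardinal be made?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins proved that every unfoldable cardinal κ can be made indestructible by Add(κ,θ). From the same hypothesis we obtain indestructibility by a larger class, which also contains the κ-Sacks, κ-Silver and κ-Miller forcings and Sacks iterations of every length. Assuming that $0^\sharp$ does not exist, we determine exactly which unfoldable cardinals a Laver-style preparation can make indestructible by all ${<}\kappa$-closed $\kappa^+$-c.c. forcing. We also prove converses to the Hamkins–Johnstone indestructibility theorem.

## 1. Introduction

Throughout, κ is inaccessible, $\mathbb C=\mathrm{Add}(\kappa,1)$, and a *closed* forcing is a ${<}\kappa$-closed one. A *κ-model* is a transitive $M\models \mathrm{ZFC}^-$ of size κ with $V_\kappa\in M$ and $M^{<\kappa}\subseteq M$. A *θ-embedding* is an elementary $j:M\to N$ with $N$ transitive, critical point κ and $j(\kappa)>\theta$.

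Following Villaveces [V], κ is *unfoldable* if every κ-model has a θ-embedding for every θ. It is *strongly unfoldable* if one can also arrange $V_\theta\subseteq N$. To verify unfoldability it suffices, for each θ, to put each $A\subseteq\kappa$ into a transitive $\mathrm{ZFC}^-$ model with a θ-embedding. Indeed, $A$ may code a given κ-model, and the embedding restricts to that model.

### Previous results

* Hamkins [H1] showed that every unfoldable κ can be made indestructible by all $\mathrm{Add}(\kappa,\theta)$, using forcing of size κ.
* Johnstone [Jo] showed that every *strongly* unfoldable κ can be made indestructible by all closed κ-proper forcing, which includes all closed $\kappa^+$-c.c. forcing.
* Hamkins and Johnstone [HJ] extended this, using the lottery preparation, to all closed $\kappa^+$-preserving forcing.

Many unfoldable cardinals are not strongly unfoldable. Examples are the least Ramsey cardinal, the least measurable cardinal and, consistently, the least weakly compact cardinal [CGHS]. For arbitrary unfoldable cardinals, [H1] is to our knowledge the best previous result.

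### New results

Section 2 defines the class of *fusion forcings* by a game. It contains:

* every $\mathrm{Add}(\kappa,\theta)$ and every ${\le}\kappa$-closed forcing;
* the κ-Sacks, κ-Silver and club κ-Miller forcings;
* every ${\le}\kappa$-support iteration of closed forcings that are reasonably B-bounding in the sense of [RS], such as κ-Sacks forcing.

Write $\mathcal H=H(\kappa^+)$. Call κ *amenably unfoldable* if for every κ-model $M$, every θ and every $B\subseteq\mathcal H$ there is a θ-embedding $j:M\to N$ with
$$(\kappa^+)^N=\kappa^+,\qquad B\cap\mathcal H^N\in N,\qquad (\mathcal H^N,\in,B\cap \mathcal H^N)\prec(\mathcal H,\in,B).\tag{1}$$
This property lies strictly between unfoldability and strong unfoldability (Section 5).

**Theorem 1.** *Let κ be unfoldable. There is a forcing $\mathbb P$ of size κ such that κ is unfoldable in $V^{\mathbb P}$ and the following hold.*

*(a) In $V^{\mathbb P}$, the unfoldability of κ is indestructible by every $\mathrm{Add}(\kappa,\theta)$. It is also indestructible by $\mathrm{Add}(\kappa,\theta)\ast\dot Q$ whenever $\theta\ge\kappa^+$ and $\dot Q$ names a fusion forcing. In particular, after $\mathbb P\ast\mathrm{Add}(\kappa,\kappa^+)$ it is indestructible by all fusion forcings.*

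*(b) If κ is amenably unfoldable in $V$, then in $V^{\mathbb P}$ its unfoldability is indestructible by all closed $\kappa^+$-c.c. forcing.*

Part (a) strengthens the main theorem of [H1] under the same hypothesis. Part (b) weakens the hypothesis previously needed for $\kappa^+$-c.c. forcing. The next theorem shows that these hypotheses are the right ones.

A forcing has a *closure point* at δ if it factors as $P_1\ast\dot P_2$, where $P_1$ is nontrivial, $|P_1|\le\delta$, and $\dot P_2$ is forced to be ${\le}\delta$-strategically closed. Call κ *Γ-preparable* if, after some forcing with a closure point below κ, it is unfoldable and remains so after every forcing in Γ.

**Theorem 2.** *(a) Suppose $0^\sharp$ does not exist. Then:*

| Γ | κ is Γ-preparable if and only if it is |
|---|---|
| fusion forcings | unfoldable |
| closed $\kappa^+$-c.c. forcings | amenably unfoldable |
| closed $\kappa^+$-preserving forcings | strongly unfoldable |

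*(b) Suppose κ is measurable and no smaller ordinal is measurable in an inner model. Then in no set-forcing extension is κ weakly compact and indestructibly so by all closed κ-centered forcing.*

Thus the theorems of [Jo] and [HJ] do not extend to arbitrary unfoldable cardinals, whatever preparation is used.

**Theorem 3.** *If κ is weakly compact in every closed $\kappa^+$-preserving extension, then κ is strongly unfoldable in $L$. Hence, by [HJ], this degree of indestructible weak compactness is equiconsistent with a strongly unfoldable cardinal.*

The "if" direction in the last row of the table is due to [HJ]. We do not know whether the step $\mathrm{Add}(\kappa,\kappa^+)$ in Theorem 1(a) can be avoided, or whether the assumption on $0^\sharp$ can be dropped.

**Sources of the methods.** The lifting arguments follow [H1], which uses a factor technique of Woodin, and [Jo]. Our game is a variant of one of Rosłanowski and Shelah [RS]. Proposition 7 is modelled on the classical fact that a Cohen real adds a perfect set of Cohen reals. For fusion at much larger cardinals, see [FHZ]. Theorem 2(a) follows the pattern of Apter and Hamkins [AH]. The use of global square in Theorem 3 is adapted from lower-bound arguments for bounded forcing axioms [GS, T].

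We use two standard facts about closed forcing. It preserves stationary subsets of κ. If $R$ is closed and $|R|\le\kappa$, then $R\times\mathbb C$ is forcing equivalent to $\mathbb C$.

## 2. Fusion forcings

For $p\in Q$, consider the following game with κ rounds. In round α, player I chooses $\zeta_\alpha<\kappa$. Then, for each $\xi<\zeta_\alpha$ in turn, she plays $p^\alpha_\xi\in Q$ and player II answers with $q^\alpha_\xi\le p^\alpha_\xi$. Player I wins if there is $q\le p$ such that for every $r\le q$,
$$\{\alpha<\kappa : r\text{ is compatible with some }q^\alpha_\xi\}\text{ contains a club.}\tag{2}$$
A *fusion forcing* is a closed forcing in which I has a winning strategy for every $p$.

**Proposition 4.** *The forcings listed in the introduction are fusion forcings.*

*Proof.* All of them are closed, so it suffices to give strategies.

*Cohen forcing.* View conditions as partial functions into 2. Let $d_\alpha$ be the union of the domains of $p$ and of all answers before round α. In round α, I plays every function $d_\alpha\to2$. Take $q=p$. Given $r\le p$, for all large α we have $\operatorname{dom}r\cap\bigcup_\beta d_\beta\subseteq d_\alpha$. For such α, the answer to any move extending $r\restriction d_\alpha$ is compatible with $r$.

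*${\le}\kappa$-closed forcing.* I plays one condition per round, below $p$ and all earlier answers. Let $q$ be a lower bound of the play.

*Silver forcing.* Conditions are partial functions from κ to 2 whose domain has club complement. Player I maintains a current condition, starting with $p$ and taking unions at limits. In round α, let $u_\alpha$ consist of the first $\alpha+1$ points outside its domain. For each $t:u_\alpha\to2$ in turn, she plays the union of $t$ and her current condition. The answer, with $u_\alpha$ deleted from its domain, becomes her current condition.

The final union $q$ is undefined exactly on the club $\bigcup_\alpha u_\alpha$. The answers of every round are predense below $q$.

*Sacks forcing* [Ka]. Conditions are subtrees of $2^{<\kappa}$ that are closed under limits of length less than κ, in which every node extends to a splitting node and limits of splitting nodes split. Player I builds trees $T_\alpha$, with $T_0=p$ and intersections at limits. In round α she plays the cones of $T_\alpha$ through the immediate successors of its α-th splitting nodes. She lets $T_{\alpha+1}$ be the union of the answers. By the fusion lemma, $q=\bigcap_\alpha T_\alpha$ is a condition. The answers of every round are predense below it.

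*Club Miller forcing* [FZ]. Conditions are trees of strictly increasing sequences in $\kappa^{<\kappa}$, with the requirements just listed, in which each splitting node has a club of successor values. Again I builds trees $T_\alpha$. In round α she plays the cones through all nodes $t^\frown\alpha\in T_\alpha$ with $t$ splitting in $T_\alpha$. These nodes are pairwise incomparable and fewer than κ in number. She obtains $T_{\alpha+1}$ by replacing these cones with the answers.

Suppose that each step which $u\in T_\alpha$ takes at a splitting node of $T_\alpha$ has value below α. Then $u$ and its immediate successors survive in all later trees. Given $v\in q=\bigcap_\alpha T_\alpha$ and α above its entries, this applies both to $v$ and to the first splitting node of $T_\alpha$ extending $v$. Hence $q$ is a condition. If $r\le q$ and $t$ splits in $r$, then for each of the club many α with $t^\frown\alpha\in r$, the cone of $r$ through $t^\frown\alpha$ lies below an answer of round α.

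*Iterations.* In the terminology of [RS], a closed forcing is *reasonably **b**-bounding* if I has a winning strategy when (2) is replaced by the following requirement: $q$ forces that for club many α some $q^\alpha_\xi$ is in the generic filter. It is *reasonably B-bounding* if she can achieve this while announcing all her moves of each round at once, as she did for Sacks forcing. The iteration theorem of [RS] says that ${\le}\kappa$-support iterations of reasonably B-bounding forcings are reasonably **b**-bounding.

Their requirement implies (2). Otherwise some $r\le q$ would force a stationary set of the ground model to be nonstationary. ∎

## 3. The preparation

Let κ be weakly compact. Put $\mathbb P=\mathrm{Add}(\omega,1)\ast\dot{\mathbb F}\ast\dot{\mathbb L}$, with generic $G=r\ast f\ast g$, where the last two factors are as follows.

* $\mathbb F$ is Woodin's fast function forcing. Conditions are partial functions $p$ from κ to κ, of size less than κ, such that each $\gamma\in\operatorname{dom}p$ is inaccessible, $p[\gamma]\subseteq\gamma$ and $|p\restriction\gamma|<\gamma$.
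* $\mathbb L$ is the Easton iteration of length κ that forces only at stages $\gamma\in\operatorname{dom}f$. There it uses the lottery sum of trivial forcing and all ${<}\gamma$-closed posets whose underlying set is an ordinal $\le f(\gamma)$.

We use the standard factor analysis of these forcings [H1, H2]. In particular, $\mathbb P$ may be regarded as a subset of $V_\kappa$, it preserves the inaccessibility of κ, and $V_\kappa^{V[G]}=V_\kappa[G]$. It has a closure point at ω.

For $\lambda\ge\kappa$, a λ-embedding $j:M\to N$ of a κ-model is *λ-generated* if
$$N=\{j(u)(s): u\in M\text{ is a function on }[\kappa]^{<\omega},\ s\in[\lambda+1]^{<\omega}\}.$$
For any λ-embedding, the displayed set is an elementary submodel of $N$, and collapsing it gives a λ-generated embedding. If $\lambda\ge(2^{2^\kappa})^N$, this submodel contains every element and subset of $\mathcal H^N$ that lies in $N$. The collapse then preserves (1).

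The target $N$ need not be closed even under ω-sequences. The next lemma avoids this difficulty.

**Lemma 5.** *Let $j:M\to N$ be λ-generated in $V$, and let $W$ be a forcing extension of $V$ in which κ is inaccessible. Let $N^\ast=N[J]\in W$ be a set-generic extension of $N$ with $V_\kappa^W\in N^\ast$. If $T$ is ${\le}\lambda$-closed in $N^\ast$ and $t\in T$, then $W$ contains an $N^\ast$-generic filter on $T$ containing $t$.*

*Proof.* Choose $s$ so that $X=\{j(u)(s):u\in M\}$ contains κ, λ, the forcing that adds $J$, and names for $T$ and $t$. Then $j[M]\subseteq X\prec N$ and $|X|=\kappa$. Since $M^{<\kappa}\subseteq M$ in $V$, also $X^{<\kappa}\subseteq X$ in $V$.

Put $Y=\{\tau^J:\tau\in X\text{ a name}\}$. By the maximal principle, $Y\prec N^\ast$. Since $\kappa\subseteq Y$, and $V_\kappa^W\in Y$ has size κ in $N^\ast$, we have $V_\kappa^W\subseteq Y$.

We claim that $Y^{<\kappa}\subseteq Y$ in $W$. Consider in $W$ a sequence of fewer than κ names from $X$. As κ is regular in $W$, it has the form $e\circ b$, where $e\in V$ is a sequence of fewer than κ names from $X$ and $b\in V_\kappa^W$. Now $e,b,J\in Y$, so the sequence of interpretations is in $Y$.

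For $u\in M$, let $D_u$ be the intersection of all open dense subsets of $T$ of the form $j(u)(a)^J$ with $a\in[\lambda+1]^{<\omega}$. Then $D_u\in Y$, and it is dense by ${\le}\lambda$-closure. Every open dense subset of $T$ in $N^\ast$ includes one of these κ many sets. Build a descending κ-sequence in $T\cap Y$ below $t$ that meets them all, using the claim at limit stages. ∎

**Lemma 6.** *Let $W$ be a closed extension of $V[G]$, and let $j:M\to N$ be λ-generated in $V$. Suppose that:*

1. *$M_0\in M[G]$ is a κ-model of $V[G]$ and has size κ in $M[G]$;*
2. *$Q_0\in M_0$ is closed and $h\subseteq Q_0$ is $M_0$-generic;*
3. *$h\in N[G][K]$, where $K\in W$ is $N[G]$-generic for a poset $R$ that is closed and of size at most λ in $N[G]$.*

*Then $M_0[h]$ has a λ-embedding in $W$.*

*Proof.* We may assume that the underlying set of $R$ is an ordinal $\le\lambda$. First lift $j$ to $M[r]\to N[r]$.

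Below $\{(\kappa,\lambda)\}$, the forcing $j(\mathbb F)$ factors as $\mathbb F\times\mathbb F'$, with $\mathbb F'$ being ${\le}\lambda$-closed in $N[r]$. Lemma 5 gives an $N[r]$-generic $f'\in V[r]$ for $\mathbb F'$. Since $f\ast g$ is $V[r]$-generic, it is $N[r][f']$-generic. So $j$ lifts with $j(f)=f\cup\{(\kappa,\lambda)\}\cup f'$.

A nice $\mathbb F\ast\dot{\mathbb L}$-name for a subset of λ is coded by a subset of λ. Hence $N[G][f']$ and $N[G]$ have the same subsets of λ. In particular, $R$ is still closed in $N[G][f']$, and $K$ is generic over that model.

Opt for $R$ in the lottery at stage κ of $j(\mathbb L)$. Since $j(f)(\kappa)=\lambda$, the rest of the iteration is ${\le}\lambda$-closed in $N[G][f'][K]$. Lemma 5 supplies a generic for it in $W$. We obtain $j:M[G]\to N[j(G)]$ with $h\in N[j(G)]$.

Let $e\in M[G]$ map κ onto $Q_0$. It is coded by a subset of κ in $M[G]$, so $e\in N[j(G)]$. As $j(e(\alpha))=j(e)(\alpha)$, we get $j\restriction Q_0\in N[j(G)]$.

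Every subset of $h$ of size less than κ lies in $M_0$, and so has a lower bound in $h$ by closure and genericity. Thus $N[j(G)]$ contains a descending κ-sequence generating $h$. Since $j(Q_0)$ is ${<}j(\kappa)$-closed there, $j[h]$ has a lower bound. By Lemma 5 there is an $N[j(G)]$-generic $h^\ast\subseteq j(Q_0)$ in $W$ containing this bound. So $j\restriction M_0$ lifts to $M_0[h]\to j(M_0)[h^\ast]$. ∎

## 4. Proof of Theorem 1

A κ-Sacks generic lies in no $\mathbb C$-extension of the model over which it is added. The key point is that, if enough Cohen sets are added first, it does lie in a $\mathbb C$-extension of the earlier model.

**Proposition 7.** *Let κ be inaccessible in $U\models\mathrm{ZFC}$. Let $K$ be $U$-generic for $\mathrm{Add}(\kappa,\theta)$, where $\theta\ge\kappa^+$, and let $H$ be $U[K]$-generic for a fusion forcing $Q\in U[K]$. Then every $x\in 2^\kappa\cap U[K][H]$ lies in $U[c]$ for some $U$-generic $c\subseteq\mathbb C$ in $U[K][H]$.*

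*Proof.* Work in $U[K]$. Fix a name $\dot x$ for an element of $2^\kappa$, a condition $p$, and a winning strategy σ for $p$. We find $q\le p$ forcing the conclusion.

*Step 1: a small subforcing.* For large regular χ, take $X\prec H(\chi)$ of size κ with $X^{<\kappa}\subseteq X$ and $\kappa,Q,p,\sigma,\dot x\in X$. Put $R=Q\cap X$. Then $R$ is closed, and compatibility in $R$ agrees with compatibility in $Q$. Renaming conditions, assume $R\subseteq\kappa$.

Every position whose conditions all lie in $R$ belongs to $X$. So σ plays in $R$ as long as II does. Let $T$ be the tree of partial plays consisting of fewer than κ complete rounds, in which I follows σ and II plays in $R$. Ordered by extension, $T$ is closed and has size κ. Put
$$\tau=\{(s,\beta,i): s\in R,\ s\Vdash_Q\dot x(\beta)=i\}.$$
By the $\kappa^+$-c.c., there is $a\subseteq\theta$ of size κ in $U$ such that the poset $R$, the tree $T$ and τ lie in $U[K\restriction a]$. Let $e,d$ be the Cohen sets at two coordinates outside $a$, and put $U'=U[K\restriction a][e]$.

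*Step 2: a generic play.* Since $T\times\mathbb C$ is equivalent to $\mathbb C$, we can write $U'[d]=U'[b][d']$, where $b\times d'$ is $U'$-generic for $T\times\mathbb C$. Then $b$ is a full play according to σ, and $U[K]$ is a closed extension of $U'[b]$. Let $q\le p$ witness that I wins $b$.

*Step 3: every open dense $D\subseteq R$ in $U'$ is predense below $q$.* Let $S_D$ be the set of α such that all answers in round α of $b$ belong to $D$.

We check that $S_D$ is stationary in $U'[b]$. Given $t_0\in T$ and a $T$-name $\dot C\in U'$ for a club, choose successive extensions $t_n$, with $\alpha_n$ rounds, such that $t_{n+1}$ forces $\dot C\cap(\alpha_n,\alpha_{n+1})\neq\emptyset$. Their union has $\alpha=\sup_n\alpha_n$ rounds and forces $\alpha\in\dot C$. Extend it by one round in which II always answers in $D$. The result forces $\alpha\in\dot C\cap S_D$.

By closure, $S_D$ remains stationary in $U[K]$. For any $s\le q$, it therefore meets the club given by (2) for $s$. So $s$ is compatible with an element of $D$.

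*Step 4: conclusion.* Suppose $q\in H$, and put $h=H\cap R$. Then $h$ is upward closed and pairwise compatible in $R$, and by Step 3 it meets every open dense subset of $R$ in $U'$. So it is a $U'$-generic filter.

By elementarity, the conditions in $R$ deciding $\dot x(\beta)$ are dense in $R$. Hence $x$ is computed from τ and $h$, and $x\in U'[h]$. Finally, $U'[h]$ is an extension of $U[K\restriction a]$ by $\mathbb C\times R$, which is equivalent to $\mathbb C$. Since $|a|=\kappa$, it is a $\mathbb C$-extension of $U$. ∎

**Proof of Theorem 1(a).** Put $U=V[G]$. We first check that κ is unfoldable in $U[c]$ for every $U$-generic $c\subseteq\mathbb C$.

Given $A\subseteq\kappa$ in $U[c]$, put a name for $A$ into a κ-model $M_0$ of $U$. Put a $\mathbb P$-name for a code of $M_0$ into a κ-model $M$ of $V$. For any $\lambda\ge\kappa$, apply Lemma 6 to a λ-generated embedding of $M$, with $Q_0=R=\mathbb C$ and $h=K=c$. This gives a λ-embedding of $M_0[c]$, which contains $A$. The same argument with trivial forcing shows that κ is unfoldable in $U$.

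Now let $W$ be an extension of $U$ by one of the forcings in (a). Every κ-model of $W$ is a κ-model of some $\mathbb C$-extension $U[c]\subseteq W$. This follows from the chain condition for $\mathrm{Add}(\kappa,\theta)$, and from Proposition 7 for $\mathrm{Add}(\kappa,\theta)\ast\dot Q$. The required embeddings exist in $U[c]$, hence in $W$. ∎

Taking $\lambda=\kappa$ throughout proves (a) with "weakly compact" in place of "unfoldable", in both hypothesis and conclusion.

**Proof of Theorem 1(b).** Let $Q\in V[G]$ be closed and $\kappa^+$-c.c., let $H\subseteq Q$ be generic, and let $\dot A$ be a nice name for $A\subseteq\kappa$. Fix θ.

In $V[G]$, take an elementary submodel of a large $H(\chi)$ that contains $Q$ and $\dot A$, has size $2^\kappa$, and is closed under κ-sequences. Its intersection with $Q$ is a closed complete suborder for which $\dot A$ is a name. So we may assume $|Q|\le2^\kappa$. As $|\mathbb P|=\kappa$, we may then assume $Q\subseteq P(\kappa)^V$. In $V$, put
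$$B=\{(p,x,y): p\in\mathbb P,\ x,y\subseteq\kappa,\ p\Vdash\check x\le_{\dot Q}\check y\}.$$

In $V[G]$, take $X\prec H(\chi)$ of size κ with $X^{<\kappa}\subseteq X$ and $\kappa,Q,\dot A\in X$. Let $M_0$ be its transitive collapse. The collapse sends $Q$ to $Q_0=Q\cap X$. Every antichain of $Q$ in $X$ is a subset of $X$, so $h=H\cap Q_0$ is $M_0$-generic and $A\in M_0[h]$.

Choose $M$ as in part (a). Take a λ-generated $j:M\to N$ satisfying (1) for $B$, with $\lambda\ge\theta$ and $\lambda\geq|\mathcal H^N|^N$. Since $\mathbb P\in\mathcal H^N$, definability of forcing gives
$$(\mathcal H^N[G],\in,B\cap\mathcal H^N)\prec(\mathcal H[G],\in,B).\tag{3}$$
These two universes are the $H(\kappa^+)$ of $N[G]$ and of $V[G]$. The poset $Q$ is definable from $B$ and $G$. Hence $R=Q\cap\mathcal H^N[G]$ belongs to $N[G]$, where it is closed and has size at most λ. By (3), compatibility in $R$ agrees with compatibility in $Q$.

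A maximal antichain of $R$ in $N[G]$ is thus an antichain of $Q$, and has size at most κ in $V[G]$. As $N[G]$ computes $\kappa^+$ correctly, it has size at most κ in $N[G]$. It therefore belongs to $\mathcal H^N[G]$, and by (3) it is maximal in $Q$.

Consequently $K=H\cap R$ is $N[G]$-generic. Also $Q_0\in\mathcal H^N[G]$, so $Q_0\subseteq R$ and $h=K\cap Q_0\in N[G][K]$. Lemma 6 gives a λ-embedding of $M_0[h]$. ∎

## 5. Proof of Theorem 2

We use Jensen–Solovay almost disjoint coding [JS]. For $x\subseteq\kappa$, $\xi<\kappa$ and $z\subseteq V_\kappa$, put
$$a_{x,\xi}=\{(\xi,\alpha,x\cap\alpha):\alpha<\kappa\},\qquad \Delta(z,x)=\{\xi<\kappa: z\cap a_{x,\xi}\text{ has rank}<\kappa\}.$$
The operation Δ is absolute for transitive models of ZFC.

**Lemma 8.** *For every partial function $F$ from $P(\kappa)$ to $P(\kappa)$, some closed κ-centered forcing adds $z\subseteq V_\kappa$ with $\Delta(z,x)=F(x)$ for all $x\in\operatorname{dom}F$.*

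*Proof.* Conditions are pairs $(s,E)$ of sets of size less than κ, where $s\subseteq V_\kappa$ and $E\subseteq\{a_{x,\xi}:\xi\in F(x)\}$. Let $(s',E')\le(s,E)$ if $s'\supseteq s$, $E'\supseteq E$ and $(s'\setminus s)\cap\bigcup E=\emptyset$. Coordinatewise unions give closure, and conditions with the same first coordinate form a centered set.

Let $z$ be the union of the first coordinates in the generic filter. Distinct sets $a_{x,\xi}$ meet in fewer than κ points. So by density, $|z\cap a_{x,\xi}|<\kappa$ exactly when $\xi\in F(x)$. ∎

We need three known facts.

* If $0^\sharp$ does not exist, every set $y$ of ordinals is covered by a constructible set of size at most $|y|+\aleph_1$ (Jensen).
* If $0^\sharp$ does not exist and κ is weakly compact, then $(\kappa^+)^L=\kappa^+$ (Kunen).
* Suppose $W$ extends $V$ by forcing with a closure point at δ. Call a set *small* if it has size less than $\mu=\delta^+$. Then every small subset of $V$ in $W$ is included in a small element of $V$ (*cover*). A subset of $V$ in $W$ belongs to $V$ if its intersections with all small elements of $V$ do (*approximation*). See [H3].

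Recall also that forcing cannot add $0^\sharp$. The next lemma combines Jensen's covering theorem with the main argument of [H3].

**Lemma 9.** *Suppose $0^\sharp$ does not exist, $W$ extends $V$ by forcing with a closure point below κ, and κ is unfoldable in $W$. Let $z\subseteq V_\kappa^W$ be in $W$. Then for every θ, every κ-model $M$ of $V$ has a θ-embedding $j:M\to N$ in $V$ for which there is a transitive $\bar P\models\mathrm{ZFC}$ in $W$ with*
$$z\in\bar P\qquad\text{and}\qquad\bar P\cap V=V^N_{j(\kappa)}.$$

*Proof.* In $V$ fix an isomorphism $e:(\kappa,E)\cong(M,\in)$. In $W$ take a κ-model $\bar M$ containing $z$, $e$, $E$ and $V_\kappa^V$. Take a regular $\lambda>\max(\theta,\kappa)$ and a λ-generated $j:\bar M\to\bar N$.

We first show that $\bar N^{<\kappa}\subseteq\bar N$ in $W$. Consider $\langle j(u_i)(s_i):i<\beta\rangle$ with $\beta<\kappa$. The sequence of the $j(u_i)$ is $j(\langle u_i:i<\beta\rangle)$, which is in $\bar N$. By Jensen covering, $\bigcup_i s_i\subseteq y\cup\{\lambda\}$ for some set of ordinals $y\in L_\lambda\subseteq\bar N$ of size less than κ. Relative to $y$ and λ, the sequence of the $s_i$ is coded by an element of $V_\kappa^W\subseteq \bar N$. This proves closure.

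Put $\gamma=j(\kappa)$, $\bar P=j(V_\kappa^W)$ and $P=j(V_\kappa^V)$. Then $z\in\bar P$, $\operatorname{cf}^W(\gamma)\ge\kappa$, and $\bar P^{<\kappa}\subseteq\bar P$. By elementarity, the pair $P\subseteq\bar P$ has cover and approximation. Also, $P$ and $V$ have the same bounded subsets of κ.

Next, $P$ and $V$ have the same small subsets of γ. Given a small $y\subseteq\gamma$, build an increasing μ-chain of small subsets of γ including $y$, with cofinally many terms in $P$ and cofinally many in $V$. By approximation, its union lies in both $P$ and $V$. The union has order type less than κ, so collapsing it shows that $y\in P$ if and only if $y\in V$.

By approximation again, a set of ordinals in $\bar P$ belongs to $P$ if and only if it belongs to $V$. Coding by sets of ordinals gives $P\subseteq V$. Conversely, let $a\in\bar P\cap V$, and assume by $\in$-induction that $a\subseteq P$. An enumeration in $P$ of a rank segment of $P$ including $a$ transfers $a$ to a set of ordinals in $\bar P\cap V$. So $a\in P$. Thus $P=\bar P\cap V$.

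Finally, all restrictions of $j(E)$ to ordinals below γ lie in $P\subseteq V$, and small subsets of γ are bounded. So $j(E)\in V$ by approximation. Hence its collapsing map $j(e)$ and its collapse $N=j(M)$ lie in $V$. So does $j\restriction M$, which sends $e(\alpha)$ to $j(e)(\alpha)$. Moreover $V_\gamma^N=P$. ∎

**Proof of Theorem 2(a).** The "if" directions in the first two rows follow from Theorem 1. For the third row, add a Cohen real, which preserves strong unfoldability and ensures a closure point, and then apply [HJ]. The first "only if" direction is immediate from Lemma 9.

*Second row.* Let $W_0$ be the prepared model, and fix $M$, $\theta\ge\kappa^+$ and $B\subseteq\mathcal H$ in $V$. Define $F\in V$ as follows. If $x\subseteq\kappa$ codes $a\in\mathcal H$, let $F(x)$ code a pair $(m,B\cap m)$, where $m$ is transitive of size κ, $a\in m$, and
$$(m,\in,B\cap m)\prec(\mathcal H,\in,B).$$
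Code $F$ by $z$ over $W_0$ using Lemma 8. Then κ is unfoldable in $W=W_0[z]$, and the combined forcing still has a closure point below κ. Take $j:M\to N$ and $\bar P$ from Lemma 9.

If $x\in N$ is a code, then $F(x)=\Delta(z,x)\in\bar P\cap V\subseteq N$. So every finite tuple from $\mathcal H^N$ lies in one of the models $m$ with $m\subseteq\mathcal H^N$. The Tarski–Vaught test gives the elementarity in (1).

The set $B\cap\mathcal H^N$ is the union of the corresponding sets $B\cap m$. It is therefore definable in $\bar P$ from $z$ and $P(\kappa)^N$. It also lies in $V$, so it lies in $N$. Finally, $(\kappa^+)^N=\kappa^+$ because $L_{\kappa^+}\subseteq N$ and $(\kappa^+)^L=\kappa^+$. Thus κ is amenably unfoldable in $V$.

*Third row.* Let $W_0$ be the prepared model, and fix $M$ and a large θ. By ${\le}\kappa$-closed forcing over $W_0$, add a set $E\subseteq\kappa^+$ coding a copy of $(V_\theta^V,\in)$. Let $\langle x_\alpha:\alpha<\kappa^+\rangle$ be the canonical enumeration of $P(\kappa)^L$. By Lemma 8, add $z$ such that $\alpha\in E$ if and only if $0\in\Delta(z,x_\alpha)$.

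This two-step forcing is closed and preserves $\kappa^+$, so Lemma 9 applies. The model $\bar P$ contains $z$ and the enumeration. It therefore contains $E$, and hence $V_\theta^V$. Thus $V_\theta^V\in\bar P\cap V\subseteq N$, and κ is strongly unfoldable in $V$. ∎

**The three hypotheses are distinct.** Strong unfoldability implies amenable unfoldability, since (1) is trivial once $N$ includes a large enough $V_\theta$. Now let κ be unfoldable in $L$, and hence strongly unfoldable there. After ${\le}\kappa$-closed forcing over $L$, it is still unfoldable, and every target satisfies $V_{j(\kappa)}^N=L_{j(\kappa)}$.

If we add a Cohen subset $B$ of $\kappa^+$, then (1) fails for $B$, so κ is not amenably unfoldable. If we add a Cohen subset of $\kappa^{++}$, then $\mathcal H$ gets no new subsets. In that case κ is amenably unfoldable but not strongly unfoldable.

**Proof of Theorem 2(b).** Let $\mathcal U$ be a normal measure on κ in $V$, and suppose some extension has the stated indestructibility. By Lemma 8, there is a further extension $W$ in which κ is weakly compact and some $z$ satisfies
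$$x\in\mathcal U\iff 0\in\Delta(z,x)\qquad\text{for all }x\in P(\kappa)^V.$$
In $W$, take a κ-embedding $j:M\to N$ of a κ-model containing $z$. Then $N_0=V_{j(\kappa)}^N$ is a model of ZFC containing $z$. Put $\mathcal U_z=\{x\in P(\kappa)^N:0\in\Delta(z,x)\}\in N_0$.

The predicates $\mathcal U_z$ and $\mathcal U$ agree on $N_0\cap V$. By induction, $L_\beta[\mathcal U_z]=L_\beta[\mathcal U]$ for all $\beta\le j(\kappa)$. So $N_0$ satisfies that $\mathcal U_z\cap L[\mathcal U_z]$ is a normal measure on κ in $L[\mathcal U_z]$.

By elementarity there are $\alpha<\kappa$ and $\mu\in V_\kappa^W$ such that μ is a normal measure on α in $L_\kappa[\mu]$. Since κ is inaccessible, the same holds in $L[\mu]$.

Absorb $W$ into a $\mathrm{Col}(\omega,\nu)$-extension of $V$. By Kunen's uniqueness theorem [Ku], there is only one $\mu\in L[\mu]$ that is a normal measure on α in $L[\mu]$. So μ is hereditarily ordinal definable in that extension, and by homogeneity $\mu\in V$. This contradicts the hypothesis on κ. ∎

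## 6. Proof of Theorem 3

Lücke [L] proved that κ is strongly unfoldable if and only if it is *shrewd*. This means that whenever $A\subseteq V_\kappa$, $\eta>\kappa$ and $V_\eta\models\varphi(A,\kappa)$, there are $\alpha<\beta<\kappa$ with $V_\beta\models\varphi(A\cap V_\alpha,\alpha)$. We verify this in $L$, so fix such $A,\eta,\varphi$ in the sense of $L$.

If $0^\sharp$ exists, an embedding $L\to L$ with critical point κ that sends κ above η gives the reflection at once. So assume $0^\sharp$ does not exist.

We use Jensen's canonical global square sequence in $L$ (see [F]). It assigns to each singular limit ordinal α of $L$ a club $C_\alpha\subseteq\alpha$ of order type less than α. Each limit point $\beta<\alpha$ of $C_\alpha$ is singular in $L$, and $C_\beta=C_\alpha\cap\beta$. The definition is uniform and local: every $L_\gamma\models\mathrm{ZF}^-$ in which α is singular contains $C_\alpha$ and defines it by the same formula.

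Choose a strong limit cardinal $\lambda>\eta$ of cofinality κ, and put $\nu=\lambda^+$. Then $\lambda^{<\kappa}=\lambda$ and $V_\eta^L\in L_\nu$. By covering, $\nu=(\lambda^+)^L$. By Fodor's lemma in $V$, there is τ such that
$$E=\{\alpha\in(\lambda,\nu):\operatorname{cf}\alpha=\kappa,\ \operatorname{otp}C_\alpha=\tau\}$$
is stationary.

**Step 1: adding a chain of models.** Let $\mathbb S$ consist of the continuous increasing sequences $\langle X_\xi:\xi\le\beta\rangle$, with $\beta<\kappa^+$, that satisfy the following, where $\sigma_\xi=\sup(X_\xi\cap\nu)$:

* $L_\kappa\cup\{\kappa,A,\tau\}\subseteq X_\xi\prec L_\nu$ and $|X_\xi|=\kappa$;
* $\sigma_\xi\in X_{\xi+1}$ for $\xi<\beta$;
* $\sigma_\xi\in E$ whenever $\operatorname{cf}\xi=\kappa$.

Order $\mathbb S$ by end-extension. It is closed, and any element of $L_\nu$ can be put into the top model of an extension.

The forcing $\mathbb S$ adds no κ-sequences of ordinals. To see this, fix a condition and κ open dense sets. Since $\lambda^{<\kappa}=\lambda$ and $E$ is stationary, there is $Z\prec H(\chi)$ of size λ containing them, with $Z^{<\kappa}\subseteq Z$ and $\rho=Z\cap\nu\in E$. Below the given condition, build a strictly descending κ-sequence of conditions in $Z$ that meets the dense sets and whose models together contain a cofinal subset of ρ. The ordinals in the union of these models have supremum $\rho\in E$. Putting this union on top gives a lower bound.

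So in the extension $V'$, the cardinal $\kappa^+$ is preserved. The generic chain covers $L_\nu$ and hence has length $\kappa^+$. Let $\pi_\xi:L_{\nu_\xi}\to X_\xi$ invert the transitive collapse, and put $\pi_{\xi\xi'}=\pi_{\xi'}^{-1}\circ\pi_\xi$. For $\beta<\kappa^+$, choose $y_\beta\subseteq\kappa$ coding the system $\langle L_{\nu_\xi},\pi_{\xi\xi'}:\xi\le\xi'\le\beta\rangle$. Put
$$Y_\beta=\{(\xi,\alpha):\xi<\beta,\ \alpha\in y_\xi\}.$$

**Step 2: coding the chain.** Call $x\subseteq\kappa$ a *code for β* if it codes a well-ordering of type β of a subset of κ. By Lemma 8, add $z$ over $V'$ such that $\Delta(z,x)=y_\beta$ whenever $x\in V'$ is a code for β.

The combined forcing is closed and preserves $\kappa^+$. So κ is weakly compact in $V'[z]$. Take there a κ-model $M$ containing $z$ and $A$, and a κ-embedding $j:M\to N$ with $|N|=\kappa$. Put $\gamma=j(\kappa)<\kappa^+$ and $N_0=V_\gamma^N$. Then $N_0\models\mathrm{ZFC}$ and $z\in N_0$.

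**Step 3: decoding inside $N_0$.** The model $N_0$ reconstructs the sets $Y_\beta$ by recursion, taking unions at limits. Given $Y_\beta$, it looks for the least code $x$ for β in its inner model $L_\gamma[Y_\beta]$. If there is one, it sets $y_\beta=\Delta(z,x)$. This is the correct value, because $L_\gamma[Y_\beta]\subseteq V'$.

The recursion halts at some $\delta\le(\kappa^+)^{N_0}$. Put $K=L_\gamma[Y_\delta]$, an inner model of $N_0$ satisfying ZFC. Every $\beta<\delta$ has a code in $K$, and δ has none. Therefore $\delta=(\kappa^+)^K$.

The model $K$ contains the directed system below δ. By continuity of the chain, its direct limit is $L_{\bar\nu}$, where $\bar\nu=\nu_\delta$, with limit maps $\pi_{\xi\delta}$. Hence $\bar\nu<\gamma$, and $K$ contains the continuous, strictly increasing, cofinal map $d:\delta\to\bar\nu$ given by
$$d(\xi)=\sup\pi_{\xi\delta}[\nu_\xi]=\pi_\delta^{-1}(\sigma_\xi).$$

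If $\xi<\delta$ has cofinality κ in $K$, then it has cofinality κ in $V'[z]$, and hence in $V$. So $\sigma_\xi\in E$. By elementarity of $\pi_\delta$ and locality of the square sequence,
$$\operatorname{otp}C_{d(\xi)}=\pi_\delta^{-1}(\tau)\qquad\text{whenever }\xi<\delta\text{ and }\operatorname{cf}^K\xi=\kappa.\tag{4}$$

**Step 4: $\bar\nu$ is regular in $L_\gamma$.** Otherwise $C_{\bar\nu}\in L_\gamma\subseteq K$. The set of $\xi<\delta$ such that $d(\xi)$ is a limit point of $C_{\bar\nu}$ is then a club of δ in $K$. It contains two points $\xi<\xi'$ of $K$-cofinality κ. By coherence, $C_{d(\xi)}$ is a proper initial segment of $C_{d(\xi')}$. This contradicts (4).

**Step 5: reflection.** By Step 4, $L_{\bar\nu}=H(\bar\nu)^{L_\gamma}$. The map $\pi_\delta$ fixes κ and $A$. So $L_{\bar\nu}$ satisfies that, for some $\bar\eta>\kappa$, the set $V_{\bar\eta}$ exists and satisfies $\varphi(A,\kappa)$. This set is the $V_{\bar\eta}$ of $L_\gamma$. As $j(A)\cap L_\kappa=A$, we obtain
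$$(L_\gamma,\in,j(A))\models\exists\alpha<\beta\ \big(V_\beta\models\varphi(j(A)\cap V_\alpha,\alpha)\big).$$
Since $(L_\kappa,\in,A)\prec(L_\gamma,\in,j(A))$, there are $\alpha<\beta<\kappa$ with $V_\beta^L\models\varphi(A\cap V_\alpha^L,\alpha)$. So κ is shrewd in $L$, and hence strongly unfoldable in $L$. ∎
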